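\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}


\begin{document}

\title[Lipschitz equivalence and subdivision]{Lipschitz equivalence of self-similar Cantor sets: $\R_+$-functors and subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subdividing the pieces of a dust-like self-similar set changes its vector of contraction ratios but not the set. Rao, Ruan and Wang asked whether two such sets can be Lipschitz equivalent when their vectors are not linked by any chain of subdivisions and inverse subdivisions. We show that they can: one Lipschitz class of subsets of the line contains infinitely many mutually unlinked vectors. Their ratios generate a multiplicative group of rank two, and we prove that there is no example of rank one. The examples come from a complete Lipschitz classification of a family of incommensurable self-similar sets. The classification involves a new invariant, which we find by varying the $\R_+$-functor that defines the metric and differentiating the associated Hausdorff measures at a point where the functor degenerates.
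\end{abstract}

\maketitle

\section{Introduction}

Bi-Lipschitz maps are the natural isomorphisms of fractal geometry, and their existence is a delicate question even for the simplest Cantor sets. In this paper, we use families of Hausdorff measures on an infinite path space to decide whether Lipschitz equivalence of self-similar Cantor sets is always explained by subdivision.

A self-similar set is \emph{dust-like} if its first-level pieces are disjoint. Its Lipschitz class then depends only on its \emph{contraction vector}, the list of ratios of the generating similarities. Cutting some pieces into smaller copies of the set gives a \emph{derived} vector for the same set, and two vectors are called \emph{equivalent} if a finite chain of such steps, taken in either direction, joins them. Equivalent vectors give Lipschitz equivalent sets. In what they call the central question of the subject, Rao, Ruan and Wang ask for nontrivial conditions for Lipschitz equivalence, and in particular whether two inequivalent vectors can give Lipschitz equivalent sets \cite[Problem 1.6]{RRW13}.

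Falconer and Marsh \cite{FM} found algebraic necessary conditions for Lipschitz equivalence. Classifications are known for two-branch sets, for homogeneous sets and for vectors of full rank and equal length \cite{RRW12}, for coplanar vectors \cite{RZ}, and for commensurable ratios \cite{XX}. There is a general characterization by graph-directed structures \cite{XR, Xi}, but it is hard to check; see \cite{RX, Gas} for recent work on embeddings and surjections. The earlier result closest to ours is due to Luo, Ruan and Wang \cite{LRW}: Lipschitz equivalence does imply equivalence when one of the vectors is homogeneous.

The first main aim of this paper is to answer the question of Rao, Ruan and Wang. Theorem \ref{thm:answer} exhibits infinitely many pairwise inequivalent vectors with rational entries whose self-similar sets are all Lipschitz equivalent. The entries generate a multiplicative group of rank two. This is optimal, for Theorem \ref{thm:rank-one} extends the result of \cite{LRW} to every vector of rank one.

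The second aim is the classification behind these examples. Fix multiplicatively independent $\alpha,\beta\in(0,1)$, and record a vector with entries $\alpha^a\beta^b$ as the polynomial $P=\sum u^av^b$. We consider vectors for which $P(u,0)$ is a fixed polynomial $R$ in $u^k$, subject to the conditions of Definitions \ref{def:locked} and \ref{def:classes}. Theorem \ref{thm:classification} shows that two such vectors $P,Q$ are Lipschitz equivalent if and only if the curves $P=1$ and $Q=1$ agree in the positive quadrant and
\[
\frac{\partial P}{\partial v}(u,0)\equiv \frac{\partial Q}{\partial v}(u,0) \pmod{1-R(u)}.
\]
The first condition is a dual form of the directional growth invariant of Rao and Zhang \cite{RZ}. The second appears to be new. It fixes the tangents of certain \emph{complex} branches of the curve $P=1$. Subdivision preserves the branches themselves (Proposition \ref{prop:branch}), and this accounts for the difference between the two relations.

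We borrow our language from the work of Farsi, Gillaspy, Larsen and Packer \cite{FGLP}. They attach to an $\R_+$-functor on a higher-rank graph both an ultrametric and a measure on the infinite path space. The measure is determined by a Perron--Frobenius equation, varies smoothly with the parameters, and is the Hausdorff measure of the ultrametric. For our one-vertex graphs this correspondence is classical, and we consider a whole curve of functors at once. A map which is bi-Lipschitz for one functor locally preserves the Hausdorff measures of all of them, up to constants (Proposition \ref{prop:all-measures}), and we differentiate at an end of the curve. Degenerate weights were used earlier to produce invariants of Markov chains by Marcus and Tuncel \cite{MT}. For the converse we use positivity of polynomials in the spirit of Handelman \cite{Han85}, and we build a common graph-directed structure as in \cite{RRX}. We do not obtain a classification of all dust-like self-similar sets.

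\section{Preliminaries on contraction vectors}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$. Let $G$ be a multiplicative subgroup of $(0,\infty)$. We treat its elements as formal monomials and write $|\gamma|$ for the real value, or \emph{size}, of $\gamma\in G$. The coefficient of $\gamma$ in $r\in\Z[G]$ is $r_\gamma$. A \emph{contraction vector} is an element $W\in\N[G]$ which is a sum of at least two monomials, counted with multiplicity, all of size less than $1$.

Let $\Lambda_W$ be the graph with one vertex and one edge for each of these monomials. The \emph{weight} $m(\lambda)\in G$ of a finite path $\lambda$ is the product of the monomials of its edges. Then $y(\lambda)=-\log|m(\lambda)|$ is an $\R_+$-functor in the sense of \cite{FGLP}, that is, a nonnegative additive function on paths. We give the infinite path space $\Lambda_W^\infty$ the ultrametric
\[
d(x,z)=e^{-y(x\wedge z)}=|m(x\wedge z)|,
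\]
where $x\wedge z$ is the longest common prefix of $x\ne z$. The cylinder $Z(\lambda)$ consists of the infinite paths beginning with $\lambda$; its weight is $m(\lambda)$ and its size is $|m(\lambda)|$. Every dust-like self-similar set with contraction vector $W$ is bi-Lipschitz equivalent to $\Lambda_W^\infty$ \cite[Proposition 1.2]{RRW13}. We therefore call $P$ and $Q$ \emph{Lipschitz equivalent} if $\Lambda_P^\infty$ and $\Lambda_Q^\infty$ are. If $s$ is the Hausdorff dimension, the normalized Hausdorff measure is given by $\mu_W(Z(\lambda))=|m(\lambda)|^s$.

\begin{defn}[\cite{RRW13}]
A \emph{cut set} is a finite set of nonempty paths whose cylinders partition $\Lambda_W^\infty$. The sum of the weights of a cut set is said to be \emph{derived} from $W$. \emph{Equivalence} of contraction vectors is the equivalence relation generated by derivation.
\end{defn}

The next lemma is a version of the classical criterion for a code to be commutatively prefix, cf.~\cite[Chapter 14]{BPR}.

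\begin{lemma}\label{lem:tree}
An element $W'\in\N[G]$ is derived from $W$ if and only if $1-W'=(1-W)T$ for some nonzero $T\in\N[G]$.
\end{lemma}

\begin{proof}
Given a cut set, let $T$ be the sum of the weights of the paths which are proper prefixes of its elements. Conversely, suppose that $1+WT=T+W'$. We mark paths in order of decreasing size. Call a path available if it is empty or extends a marked path by one edge. If $T_\eta$ paths of weight $\eta$ have been marked for every $\eta$ with $|\eta|>|\gamma|$, then exactly $(1+WT)_\gamma=T_\gamma+W'_\gamma$ paths of weight $\gamma$ are available. Mark $T_\gamma$ of them. At the end, the available unmarked paths form a cut set whose weights sum to $W'$.
\end{proof}

For $\varepsilon>0$, let $C^W_\varepsilon$ be the $\Z$-linear map on $\Z[G]$ defined recursively by $C^W_\varepsilon(\gamma)=\gamma$ if $|\gamma|\le\varepsilon$ and $C^W_\varepsilon(\gamma)=C^W_\varepsilon(\gamma W)$ otherwise. It subdivides each monomial until all pieces have size at most $\varepsilon$. For each $t\in\Z[G]$,
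\begin{equation}\label{eq:cut}
C^W_\varepsilon\big((1-W)t\big)=0\quad\text{for all sufficiently small }\varepsilon.
\end{equation}

We need two known facts about bi-Lipschitz maps; see also \cite[Section 2]{RRW13}.

\begin{lemma}\label{lem:known}
Let $\Phi:\Lambda_P^\infty\to\Lambda_Q^\infty$ be a bi-Lipschitz bijection.
\begin{enumerate}
\item[(a)] \textup{(\cite{FM})} There is $n_0$ such that every set $\Phi(Z(\lambda))$ has the form $\bigsqcup_{\eta\in F}Z(\nu\eta)$, for a path $\nu$ and a set $F$ of paths of length $n_0$.
\item[(b)] \textup{(\cite{CP, XR})} There are a path $\lambda_0$ and $c>0$ such that $\mu_Q(\Phi(Z(\lambda)))=c\,\mu_P(Z(\lambda))$ for all $\lambda$ extending $\lambda_0$.
\end{enumerate}
\end{lemma}

We also use P\'olya's theorem \cite{Pol}: if a real form $F(Z_1,\dots,Z_n)$ is strictly positive on the standard simplex, then all coefficients of $(Z_1+\dots+Z_n)^NF$ are positive for large $N$.

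\section{$\R_+$-functors, measures and positivity}\label{sec:positivity}

In Sections \ref{sec:positivity}--\ref{sec:examples} we fix multiplicatively independent $\alpha,\beta\in(0,1)$, and we let $G$ be the group generated by monomials $u,v$ of sizes $\alpha,\beta$. Thus $\Z[G]=\Z[u^{\pm1},v^{\pm1}]$. We also fix $k\ge2$ and a locked polynomial $R$, in the following sense.

\begin{defn}\label{def:locked}
Let $R\in\N[u^k]$ have no constant term and contain the monomial $u^k$, and let $\varphi$ be the positive root of $R=1$. We call $R$ \emph{locked} if
\begin{enumerate}
\item[(L1)] $1-R$ is irreducible over $\Q$ as a polynomial in $u^k$;
\item[(L2)] whenever $a\in\Q$ and $\varphi^a\in\Z[\varphi^k]$, we have $a\in k\Z$.
\end{enumerate}
\end{defn}

Condition (L2) forces $\varphi<1$. We check in Section \ref{sec:examples} that $4u^3+u^6$ is locked.

\begin{defn}\label{def:classes}
Put $\sigma=1+u+\dots+u^{k-1}$, and for $i=1,2$ let
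\[
\mathcal C_i=R+i\,v\sigma+v\,\N[u,v].
\]
For $W\in\mathcal C_1$ let $X_W=\{\xi\in[0,\infty)^2: W(\xi)=1\}$.
\end{defn}

Every ray from the origin in the closed quadrant meets $X_W$ exactly once. So $X_W$ is a compact arc joining $(\varphi,0)$ to a point of the $v$-axis. Write $X_W^\circ$ for the arc without its endpoints. Each $\xi\in X_W^\circ$ gives an $\R_+$-functor $y_\xi(\lambda)=-\log m(\lambda)(\xi)$, whose weighted adjacency matrix is the scalar $W(\xi)=1$. The measure which \cite{FGLP} attaches to this functor, at parameter $\theta=1$, is
\[
\mu_{W,\xi}(Z(\lambda))=m(\lambda)(\xi).
\]
The original Hausdorff measure $\mu_W$ corresponds to $\xi=(\alpha^s,\beta^s)$.

The monomials of any $W\in\mathcal C_1$ generate the monoid
\[
S=\{u^{ka}:a\ge0\}\cup\{u^av^b: a\ge0,\ b\ge1\}.
\]
Set $A=\Z[S]$, $A^+=\N[S]$ and $A'=A[u^{-k}]=\Z[u^{\pm k}]+v\Z[u^{\pm1},v]$. For $r\in A$ we have $C^W_\varepsilon(r)-r\in(1-W)A$. For $r\in A'$ write
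\[
\dot r=\frac{\partial r}{\partial v}(u,0)=\sum_a c_au^a,\qquad \pi_j(r)=\sum_{a\equiv j \bmod k}c_a\varphi^a\quad(0\le j<k).
\]
Since $r(u,0)$ involves only powers of $u^k$, each $\pi_j$ satisfies the product rule
\begin{equation}\label{eq:leibniz}
\pi_j(rr')=r(\varphi,0)\,\pi_j(r')+r'(\varphi,0)\,\pi_j(r)\qquad(r,r'\in A').
\end{equation}
We say that $z\in v\Z[u,v]$ is \emph{$W$-strict} if $z/v>0$ on $X_W$ and $\pi_j(z)>0$ for all $j$.

Part (a) below is a standard consequence of P\'olya's theorem, cf.~\cite{Sch}.

\begin{lemma}\label{lem:positive}
Let $W\in\mathcal C_1$.
\begin{enumerate}
\item[(a)] If $r\in A$ and $r>0$ on $X_W$, then $r\in A^++(1-W)A$.
\item[(b)] If $z$ is $W$-strict, then $z=U+(1-W)t$ with $U\in v\N[u,v]$ and $t\in v\Z[u,v]$. Moreover $\pi_j(U)=\pi_j(z)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Map $\Z[Z_1,\dots,Z_n]$ onto $A$ by sending the variables to the monomials of $W$, counted with multiplicity. Let $K_1,\dots,K_l$ generate the kernel, and let $F$ be a lift of $r$. A point of the simplex where all $K_i$ vanish defines a homomorphism $\chi:A\to\R$ with $\chi\ge0$ on $S$ and $\chi(W)=1$. Taking $k$th powers of monomials shows that $\chi$ is evaluation at $(\chi(u^k)^{1/k},\chi(v))\in X_W$. Hence $F>0$ at such points, and by compactness $F+c\sum K_i^2>0$ on the whole simplex for a large integer $c$. Homogenize using $\sum Z_i$, apply P\'olya's theorem, and map back to $A$.

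(b) Write $z/v=r=\sum_{j<k}u^jr_j$ with $r_j\in\Z[u^k,v]$. Then $r_j(\varphi,0)=\varphi^{-j}\pi_j(z)>0$. Choose a continuous $\psi:X_W\to[0,1]$ which vanishes at $(\varphi,0)$ and equals $1$ wherever some $r_j\le0$. Then $(1-\psi)r_j+\psi r/\sigma>0$ on $X_W$. By the Stone--Weierstrass theorem, $\psi/\sigma$ is a uniform limit of elements $q\in v\Q[u,v]$. For a suitable $q$, the elements
\[
s_j=(1-q\sigma)r_j+qr\in\Q\otimes A
\]
are therefore positive on $X_W$, and $z=\sum_j u^jv\,s_j$. By (a), some positive integer multiple of $z$ lies in $A^++(1-W)A$. By \eqref{eq:cut} and linearity, $U=C^W_\varepsilon(z)$ lies in $A^+$ for small $\varepsilon$.

Write $z=U+(1-W)t$. Since $U(\varphi,0)=0$ and $U$ has nonnegative coefficients, $v$ divides $U$, and hence $t$. The last assertion follows from \eqref{eq:leibniz}.
\end{proof}

\section{Lipschitz invariants associated to the measures $\mu_{W,\xi}$}\label{sec:invariants}

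Throughout this section $P,Q\in\mathcal C_1$, and $\Phi:\Lambda_P^\infty\to\Lambda_Q^\infty$ is a bi-Lipschitz bijection. We first pass from one Hausdorff measure to the whole family. The finiteness argument which opens the proof comes from \cite{RRW12}.

\begin{prop}\label{prop:all-measures}
We have $X_P=X_Q=:X$. There are a path $\lambda_0$ and a finite set $\mathcal B\subset\N[G]\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(a)] For each $\lambda$ extending $\lambda_0$, the set $\Phi(Z(\lambda))$ has a partition into cylinders whose weights sum to $m(\lambda)b(\lambda)$, where $b(\lambda)\in\mathcal B$.
\item[(b)] All elements of $\mathcal B$ restrict to the same function $c$ on $X^\circ$. Consequently $\mu_{Q,\xi}(\Phi(K))=c(\xi)\mu_{P,\xi}(K)$ for all $\xi\in X^\circ$ and all clopen $K\subset Z(\lambda_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the notation of Lemma \ref{lem:known}, put $b(\lambda)=m(\lambda)^{-1}\sum_{\eta\in F}m(\nu\eta)$. For $\lambda$ extending $\lambda_0$, the number $|m(\nu)/m(\lambda)|^s\sum_{\eta\in F}|m(\eta)|^s$ is constant. There are finitely many possible sets $F$, and a monomial is determined by its size. So $b(\lambda)$ takes finitely many values. Lengthen $\lambda_0$ so that the set $\mathcal B$ of values taken on its extensions is as small as possible. Then every extension of $\lambda_0$ has further extensions realizing all of $\mathcal B$.

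Subdividing a cylinder of $\Lambda_Q^\infty$ changes a sum of weights by a multiple of $1-Q$. Passing to a common refinement, we obtain
\begin{equation}\label{eq:harmonic}
b(\lambda)-\sum_{e}m(e)\,b(\lambda e)\in(1-Q)\Z[G],
\end{equation}
where $e$ runs over the edges of $\Lambda_P$. Evaluate this at $\xi\in X_Q^\circ$. Choosing $\lambda$ to maximize $b(\lambda)(\xi)>0$ gives $P(\xi)\ge1$, and choosing it to minimize gives $P(\xi)\le1$. Thus $X_Q\subset X_P$, and the arcs are equal because each meets every ray once. Now $b(\lambda)(\xi)$ is an average, with positive coefficients, of the numbers $b(\lambda e)(\xi)$. The maximum is therefore attained at every extension of a maximizing path, and so by every element of $\mathcal B$.
\end{proof}

\begin{thm}\label{thm:invariant}
The polynomial $1-R$ divides $\dot P-\dot Q$ in $\Z[u]$.
\end{thm}

\begin{proof}
We first show that $\mathcal B\subset\gamma A'$ for a single monomial $\gamma$. Let $\ell$ be the least exponent of $v$ in some $b\in\mathcal B$. Along $X$, the function $c/v^\ell$ tends at $(\varphi,0)$ to a positive number $c_0\in\Z[\varphi^{\pm1}]$. In particular $\ell$ and $c_0$ do not depend on $b$.

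Suppose that $u^av^\ell$ occurs in $b(\lambda)$. Then $\Phi(Z(\lambda))$ contains a cylinder of weight $m(\lambda)u^av^\ell$, whose preimage is a finite disjoint union of cylinders in $Z(\lambda)$. By Proposition \ref{prop:all-measures}(b), there is $r\in A^+$ with $u^av^\ell=cr$ on $X^\circ$. In the limit,
\[
\varphi^a=c_0\,r(\varphi,0),\qquad r(\varphi,0)\in\mathcal O:=\Z[\varphi^k].
\]
The equation $R(\varphi)=1$ shows that $\varphi^{-k}\in\mathcal O$, so $\Z[\varphi^{\pm1}]$ is integral over $\mathcal O$. As $r(\varphi,0)$ is a unit of the larger ring, it is a unit of $\mathcal O$. Thus $\varphi^a\in c_0\mathcal O^\times$. By (L2), all exponents $a$ arising in this way are congruent modulo $k$, which proves the claim.

Divide every $b(\lambda)$ by $\gamma$. Now $b(\lambda)\in A'$, and $b(\lambda)(\varphi,0)=c_1>0$ is independent of $\lambda$. The element in \eqref{eq:harmonic} lies in $A'$; write it as $(1-Q)t$. Then $t$ has no negative powers of $v$, and $(1-R)\,t(u,0)\in\Z[u^{\pm k}]$. Hence $t\in A'$. For $r\in A'$ define
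\[
\delta_j(r)=\pi_j(r)-\frac{\pi_j(Q)}{R'(\varphi)}\,\frac{\partial r}{\partial u}(\varphi,0).
\]
This functional satisfies the product rule \eqref{eq:leibniz}, and $\delta_j(Q)=0$. So it vanishes on $(1-Q)A'$, and \eqref{eq:harmonic} gives
\[
\delta_j(b(\lambda))=c_1\delta_j(P)+\sum_e m(e)(\varphi,0)\,\delta_j(b(\lambda e)).
\]
The numbers $m(e)(\varphi,0)$ are nonnegative and sum to $1$. Taking $\lambda$ to maximize the left-hand side, and then to minimize it, we find that $\delta_j(P)=0$. That is, $\pi_j(P)=\pi_j(Q)$.

Write $\dot P-\dot Q=\sum_{j<k}u^jN_j(u^k)$. We have shown that $N_j(\varphi^k)=0$ for each $j$. Now (L1) and Gauss's lemma finish the proof.
\end{proof}

\section{Construction of bi-Lipschitz maps}\label{sec:construction}

We now prove the converse. Until Theorem \ref{thm:classification} we assume that
\[
P,Q\in\mathcal C_2,\qquad X_P=X_Q=X,\qquad \dot P-\dot Q=(1-R)t_0\ \text{ with } t_0\in\Z[u].
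\]
In particular $\pi_j(P)=\pi_j(Q)$ for all $j$.

The gradient of $P$ does not vanish on $X$, so exactly one irreducible factor of $1-P$, counted with multiplicity, vanishes at each point of $X$. Since $X$ is connected, we can write $1-P=fh$ in $\Z[u,v]$, where $f$ is irreducible and vanishes on $X$, and $h>0$ on $X$. Every integer polynomial vanishing on $X$ is a multiple of $f$. Define ideals of $A$ by
\[
J=vf\,\Z[u,v],\qquad I=(1-P)A+vJ.
\]
Both vanish on $X$, and $J^2\subset I$. The polynomial $1-Q-(1-P)(1+vt_0)$ is divisible by $v^2$ and vanishes on $X$. Hence
\begin{equation}\label{eq:QinI}
1-Q\in I.
\end{equation}

We will match each cylinder of weight $\gamma$ in a sequence of partitions of $\Lambda_Q^\infty$ with a union of cylinders in $\Lambda_P^\infty$ whose weights sum to $\gamma(1+e)$ modulo $1-P$. Here $e\in J$ is an error which none of the measures $\mu_{P,\xi}$ detects. The difficulty is to keep the errors in a finite set.

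\subsection{Controlling the errors}

We begin with a subdivision of $Q$ in which some edges can carry an error forward by themselves, leaving the others free.

\begin{lemma}\label{lem:reset}
There is a vector $\Pi=W'+U'$ derived from $Q$, with $W',U'\in A^+$, such that
\begin{enumerate}
\item[(a)] $W'e-e\in(1-P)A$ for every $e\in J$;
\item[(b)] $U'$ contains a monomial $u^av$ and a monomial $v^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\in\Z[u,v]$ we have $\pi_j(vr)=\frac1k\sum_{\omega^k=1}\omega^{-j}r(\omega\varphi,0)$. Since $|1+\omega\varphi|<1+\varphi$ for $\omega\ne1$, the element $(1+u)^Nvh$ is $P$-strict for large $N$. Fix such an $N$. Then
\[
z=(u^{kM}+v^M)(1+u)^Nvh
\]
is $P$-strict for every $M\ge1$, and $zJ\subset(1-P)A$. On $X$ we have $u\le\varphi<1$ and $v\le\frac12$. Moreover $P-R-v\sigma$ is $P$-strict, because $P\in\mathcal C_2$. So we can fix $M$ such that $P-R-v\sigma-z$ is $P$-strict. Apply Lemma \ref{lem:positive}(b) to it and add $R+v\sigma$. We obtain $W\in\mathcal C_1$ with
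\[
W\equiv 1-z\pmod{(1-P)A},\qquad \pi_j(W)=\pi_j(P)-\pi_j(z).
\]
In particular $(1-W)J\subset(1-P)A$, so every vector $W'$ derived from $W$ satisfies (a). Also $W\le1$ on $X$, which implies $Q\ge1$ on $X_W$.

The element $Q-W\in v\Z[u,v]$ agrees with $z$ on $X$, and $\pi_j(Q-W)=\pi_j(z)$. It is therefore $Q$-strict, and Lemma \ref{lem:positive}(b) gives
\[
1-W=(1-Q)T+U,\qquad U\in v\N[u,v],\quad T\in1+v\Z[u,v].
\]
We have $\pi_j(U)>0$, and $U=z$ on $X$. So $U$ contains a monomial of the form $u^av$ and a power of $v$, and hence $U$ is $W$-strict.

Let $T^-\in v\N[u,v]$ be the negative part of $T$, and let $c>0$ be a lower bound for the sizes of its monomials. Choose $n_0$ so that all monomials of $Q^{n_0}$ have size at most $c$, and put $H=\sum_{n_0\le i<n_1}Q^i$. Since $H\ge n_1-n_0$ on $X_W$, we can fix $n_1$ so that $UH-T^-$ is $W$-strict. Apply Lemma \ref{lem:positive}(b) to it, and multiply by the formal power series $E=(1-W)^{-1}$, whose coefficients are nonnegative. This gives
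\begin{equation}\label{eq:dominate}
(EUH)_\gamma\ge(ET^-)_\gamma
\end{equation}
for all but finitely many $\gamma$. Fix $\varepsilon<1$ such that \eqref{eq:dominate} holds whenever $|\gamma|\le\varepsilon$.

Let $E^\varepsilon$ be the sum of the terms of $E$ of size greater than $\varepsilon$, and let $W'=C^W_\varepsilon(1)=1-(1-W)E^\varepsilon$. Choose $n\ge n_1$ so that all monomials of $Q^n$ have size at most $\varepsilon$, and set
\[
Y=T+U\sum_{i<n}Q^i,\qquad U'=E^\varepsilon UQ^n.
\]
Then (b) holds, $(1-Q)Y=1-W-UQ^n$, and
\[
1-W'-U'=(1-Q)E^\varepsilon Y.
\]
By Lemma \ref{lem:tree}, it remains to show that $(E^\varepsilon Y)_\gamma\ge0$ for all $\gamma$.

If $|\gamma|>\varepsilon$, then $(E^\varepsilon Y)_\gamma=(EY)_\gamma=((1-Q)^{-1})_\gamma\ge0$, by the choice of $n$. Suppose that $|\gamma|\le\varepsilon$. Coefficientwise $Y\ge UH-T^-$, so we may assume that $(E^\varepsilon T^-)_\gamma\ne0$. Then $|\gamma|>c\varepsilon$, and so $|\gamma/\eta|>\varepsilon$ for each monomial $\eta$ of $UH$. Therefore
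\[
(E^\varepsilon UH)_\gamma=(EUH)_\gamma\ge(ET^-)_\gamma\ge(E^\varepsilon T^-)_\gamma. \qedhere
\]
\end{proof}

Divide the edges of $\Lambda_\Pi$ into \emph{keeping} edges, whose weights sum to $W'$, and \emph{resetting} edges, whose weights sum to $U'$. Let $\Lambda_\Pi^N$ denote the set of paths of length $N$.

\begin{prop}\label{prop:absorb}
There is a finite set $\mathcal E\subset J$ containing $0$ with the following property. For all $e\in\mathcal E$ and $z\in I$, there are $N\ge1$ and elements $e_\lambda\in\mathcal E$ such that
\begin{equation}\label{eq:absorb}
1+e+z\equiv\sum_{\lambda\in\Lambda_\Pi^N}m(\lambda)(1+e_\lambda)\pmod{(1-P)A}.
\end{equation}
If $z=0$, one may take $N=1$.
\end{prop}

\begin{proof}
All congruences are modulo $(1-P)A$, so we may assume that $z\in vJ$. We have $z\equiv zP^n$, and for large $n$ every monomial of $vP^n$ is divisible in $\Z[u,v]$ by one of the two monomials in Lemma \ref{lem:reset}(b). Hence $z$ is congruent to a finite sum of terms $\pm\gamma\, m(q)\,vf$, where $\gamma$ is a monomial of $\Z[u,v]$ and $q$ is a resetting edge. By \eqref{eq:QinI} this applies in particular to $1-\Pi$, and we fix $d_q\in J$ with
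\[
1-\Pi\equiv\sum_{q\text{ resetting}}m(q)\,d_q.
\]

Since $\Pi$ is derived from $Q$, it contains a power of $u$ and a power of $v$. So there is a finite set $\Gamma$ of monomials of $\Z[u,v]$ such that every monomial of $\Z[u,v]$ is an element of $\Gamma$ times the weight of a path in $\Lambda_\Pi$. Put
\[
\mathcal D=\{0\}\cup\{\pm\gamma vf:\gamma\in\Gamma\},\qquad
\mathcal E=\{0\}\cup\bigcup_q(d_q+\mathcal D).
\]
Then $z$ is congruent to a finite sum of terms $m(\nu)d$, where $d\in\mathcal D$ and $\nu$ ends in a resetting edge. By Lemma \ref{lem:reset}(a) we may multiply any term by a power $(W')^l$. This replaces $\nu$ by all paths consisting of $l$ keeping edges followed by $\nu$. Choose these powers so that different terms give paths of different lengths. Then no path is repeated, and
\[
z\equiv\sum_\nu m(\nu)D(\nu)
\]
for a finitely supported $\mathcal D$-valued function $D$ on the paths ending in a resetting edge.

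Let $N\ge1$ be at least the length of each path in the support of $D$. If $\lambda\in\Lambda_\Pi^N$ has no resetting edge, put $e_\lambda=e$. Otherwise let $\nu$ be its longest prefix ending in a resetting edge $q$, and put $e_\lambda=d_q+D(\nu)$. Group the paths $\lambda$ according to $\nu$, and use Lemma \ref{lem:reset}(a) to remove the resulting powers of $W'$. The right-hand side of \eqref{eq:absorb} becomes
\[
\Pi^N+e+(1+\Pi+\dots+\Pi^{N-1})(1-\Pi)+z=1+e+z. \qedhere
\]
\end{proof}

\subsection{Tiles and the classification}

Proposition \ref{prop:absorb} controls the weights of a union of cylinders, but not the distances between them. The next lemma lets us treat the cylinders one at a time.

\begin{lemma}\label{lem:split}
Let $W\in\{P,Q\}$. Suppose that $\gamma_1,\dots,\gamma_n\in S$ and $w\in A$ satisfy $w\sum_i\gamma_i\equiv1\pmod I$. Then there are $w_i\in w+I$ with $\sum_i\gamma_iw_i\equiv1\pmod{(1-W)A}$.
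\end{lemma}

\begin{proof}
The sum $b=\sum_i\gamma_i$ is nonzero at both endpoints of $X$. So the $\gamma_i$ include a power of $u^k$ and a power of $v$, possibly equal to $1$. Every element of $S$ of large degree is a multiple in $S$ of one of these. Hence $W^N=\sum_i\gamma_is_i$ for some $N$ and some $s_i\in A$. Take $w_i=w+s_i(1-bw)$.
\end{proof}

For $a\in A^+$, let $\Omega(a)$ be the disjoint union of copies of $\Lambda_P^\infty$, one for each monomial $\gamma$ of $a$, counted with multiplicity. In the copy belonging to $\gamma$, give $Z(\lambda)$ the weight $\gamma\, m(\lambda)$. If $a\equiv a'$ modulo $(1-P)A$, then $C^P_\varepsilon(a)=C^P_\varepsilon(a')$ for small $\varepsilon$, by \eqref{eq:cut}. Matching cylinders of equal weight and replacing prefixes gives a homeomorphism $\Omega(a')\to\Omega(a)$ which carries each sufficiently small cylinder onto a cylinder of the same weight.

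Using Lemma \ref{lem:positive}(a), choose for each $e\in\mathcal E$ an element $a_e\in A^+$ congruent to $1+e$ modulo $(1-P)A$, with $a_0=1$. The case $z=0$ of Proposition \ref{prop:absorb} provides injections $\psi_{e,q}:\Omega(a_{e_q})\to\Omega(a_e)$, indexed by the edges $q$ of $\Lambda_\Pi$, whose images partition $\Omega(a_e)$. There is $\varepsilon_0>0$ such that each of these finitely many maps carries every cylinder of size at most $\varepsilon_0$ onto a cylinder, multiplying its weight by $m(q)$. The image cylinder is smaller, so the same $\varepsilon_0$ serves for all compositions of these maps.

\begin{defn}
A \emph{tile} of type $e\in\mathcal E$ and weight $\gamma\in S$ is a subset of $\Lambda_P^\infty$ together with a partition into cylinders, called its \emph{components}, whose weights sum to $\gamma\, C^P_{\varepsilon_0}(a_e)$.
\end{defn}

\begin{prop}\label{prop:tiles}
For each $e\in\mathcal E$ there is a vector $Q_e$ derived from $Q$ with the following property. Every tile of type $e$ and weight $\gamma$ can be partitioned into tiles whose weights sum to $\gamma Q_e$, each lying in a single component of the given tile.
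\end{prop}

\begin{proof}
Write $C^P_{\varepsilon_0}(a_e)=\sum_i\gamma_i$ as a sum of monomials. Since $e^2\in I$, we have $(1-e)\sum_i\gamma_i\equiv1\pmod I$. Lemma \ref{lem:split} gives $b_i\in1-e+I$ with $\sum_i\gamma_ib_i\equiv1$ modulo $(1-Q)A$. By \eqref{eq:QinI}, these properties persist if we change $b_i$ by an element of $(1-Q)A$. As $b_i=1$ on $X$, Lemma \ref{lem:positive}(a) lets us assume that $b_i\in A^+$. Replacing each $\gamma_ib_i$ by $C^Q_\varepsilon(\gamma_ib_i)$ for small $\varepsilon$, we may also assume that $\sum_i\gamma_ib_i=C^Q_\varepsilon(1)$, which is derived from $Q$.

Fix $i$ and write $b_i=\sum_j\eta_j$ as a sum of monomials. Since $(1+e)b_i\equiv1\pmod I$, Lemma \ref{lem:split} gives $z_j\in I$ with
\[
1\equiv\sum_j\eta_j(1+e+z_j)\pmod{(1-P)A}.
\]
Apply Proposition \ref{prop:absorb} to each term. We get $1\equiv\sum_l\zeta_la_{e_l}$, where $\zeta_l\in S$, $e_l\in\mathcal E$ and $\sum_l\zeta_l=\sum_j\eta_j\Pi^{N_j}$. Let $\Theta:\Omega(\sum_l\zeta_la_{e_l})\to\Lambda_P^\infty$ be a corresponding homeomorphism.

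Partition each $\Omega(a_{e_l})$ into the images of the $N$-fold compositions of the maps $\psi$. The image indexed by $\lambda\in\Lambda_\Pi^N$ is a disjoint union of cylinders whose weights sum to $m(\lambda)C^P_{\varepsilon_0}(a_{e'})$ for some $e'\in\mathcal E$. For large $N$ these cylinders are so small that $\Theta$ carries them onto cylinders. Thus $\Lambda_P^\infty$ is partitioned into tiles whose weights sum to $b_i'=\sum_j\eta_j\Pi^{N_j+N}$.

Copy this partition into the $i$th component of the given tile, which is a cylinder of weight $\gamma\gamma_i$. The vector $Q_e=\sum_i\gamma_ib_i'$ arises from $\sum_i\gamma_ib_i$ by further subdivision, so it is derived from $Q$.
\end{proof}

\begin{thm}\label{thm:classification}
Let $R$ be locked and let $P,Q\in\mathcal C_2$. Then $P$ and $Q$ are Lipschitz equivalent if and only if $X_P=X_Q$ and $1-R$ divides $\dot P-\dot Q$.
\end{thm}

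\begin{proof}
Necessity was proved in Section \ref{sec:invariants}. For sufficiency, regard $\Lambda_P^\infty$ as a tile of type $0$ and weight $1$, and match it with $\Lambda_Q^\infty$. Whenever a tile of type $e$ is matched with a cylinder of $\Lambda_Q^\infty$ of the same weight, partition the tile by Proposition \ref{prop:tiles}, partition the cylinder by a cut set realizing $Q_e$, and match the pieces according to weight.

Only finitely many vectors $Q_e$ and types occur. So there are constants $0<c<c'<1$ such that each step multiplies the size of the weight by a factor in $[c,c']$, and the components of a tile of weight $\gamma$ have sizes in $[c|\gamma|,|\gamma|]$. Each tile after the first lies in one component of its parent, so a tile of weight $\gamma$ has diameter at most $|\gamma|/c$. The matched nested partitions therefore define a bijection $\Phi:\Lambda_P^\infty\to\Lambda_Q^\infty$.

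Let $x\ne z$, and let $\gamma$ be the weight of the last tile containing both. At the next stage $x$ and $z$ lie in disjoint cylinders of size at least $c^2|\gamma|$, and their images lie in disjoint cylinders of size at least $c|\gamma|$. Hence
\[
c^2|\gamma|\le d(x,z)\le|\gamma|/c,\qquad c|\gamma|\le d(\Phi x,\Phi z)\le|\gamma|,
\]
and $\Phi$ is bi-Lipschitz.
\end{proof}

\begin{rmk}
The criterion does not involve $\alpha$ or $\beta$, and it can be checked in finitely many steps. Indeed, $X_P=X_Q$ exactly when the irreducible factor of $1-P$ vanishing at $(\varphi,0)$ divides $1-Q$.
\end{rmk}

\section{Examples of inequivalent contraction vectors}\label{sec:examples}

\subsection{An invariant of subdivision}

If $W\in\mathcal C_1$ and $\omega^k=1$, the complex curve $W=1$ passes through $(\omega\varphi,0)$. Theorem \ref{thm:invariant} says that its tangent there is a Lipschitz invariant. Equivalence preserves much more.

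\begin{prop}\label{prop:branch}
Let $P,Q\in\mathcal C_1$ be equivalent, and let $\omega^k=1$. Then $1-P$ and $1-Q$ have the same zeros in some neighbourhood of $(\omega\varphi,0)$ in $\C\times[0,\infty)$.
\end{prop}

\begin{proof}
The intermediate vectors in a chain may have ratios outside $G$. Call a contraction vector $W$ \emph{good} if its monomials have the form $u^av^b$ with rational $a,b\ge0$, if $a\in k\Z$ whenever $b=0$, and if $W(\varphi,0)=1$. The exponents are well defined by multiplicative independence. After fixing a branch of $\log u$ near $\omega\varphi$, these monomials are continuous functions near $(\omega\varphi,0)$.

Let $W'$ be derived from $W$, and write $1-W'=(1-W)T$, where $T$ is the sum of the weights of the proper prefixes of the cut set. If $W$ is good, so is $W'$. Suppose conversely that $W'$ is good. The cut set contains a power of each edge, so the monomials of $W$ have nonnegative rational exponents. Since $T(\varphi,0)\ge1$, we have $W(\varphi,0)=1$. It follows that for each edge $e$, the number $m(e)(\varphi,0)$ is the sum of $m(\lambda)(\varphi,0)$ over the paths $\lambda$ in the cut set which begin with $e$. It therefore lies in $\Z[\varphi^k]$, and (L2) shows that $W$ is good.

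Thus every vector in a chain from $P$ to $Q$ is good. At each step $T(\omega\varphi,0)=T(\varphi,0)\ge1$, so $1-W$ and $1-W'$ have the same zeros near $(\omega\varphi,0)$.
\end{proof}

\subsection{An example from the golden ratio}

Take $k=3$ and $R=4u^3+u^6$. Then
\[
1-R=(1-u-u^2)\,g,\qquad g=1+u+2u^2-u^3+u^4,
\]
and $g>0$ on $[0,\infty)$. So $\varphi=(\sqrt5-1)/2$ and $\varphi^3=\sqrt5-2$, and (L1) holds. To check (L2), suppose that $a\in\Q$ and $\varphi^a\in\Z[\sqrt5]$. Then $\varphi^a$ is a positive unit of $\Z[\varphi]$. As $\varphi^{-1}$ is the fundamental unit, $a$ is an integer. Now $\Z[\sqrt5]=\Z+2\Z[\varphi]$, and $\varphi$ has order $3$ in the multiplicative group of the four-element field $\Z[\varphi]/(2)$. Hence $3$ divides $a$, and $R$ is locked.

Put $f=1-u-u^2-3v(1+u)$, and for $n\ge1$ define
\begin{align*}
P&=4u^3+u^6+3v(1+2u+3u^2+u^3+u^5),\\
Q_n&=(P-v)(1+v+\dots+v^{n-1})+v^n(u+u^2+3v+3uv).
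\end{align*}
These vectors lie in $\mathcal C_2$ and have $29$ and $28n+8$ entries respectively. Expanding gives
\begin{equation}\label{eq:factor}
1-P=fg,\qquad 1-Q_n=f\cdot\big((1+v+\dots+v^{n-1})g+v^n\big).
\end{equation}

\begin{thm}\label{thm:answer}
Let $\alpha=1/3$ and $\beta=1/8$. Then $P,Q_1,Q_2,\dots$ are contraction vectors of dust-like self-similar subsets of $\R$, and:
\begin{enumerate}
\item[(a)] $Q_n$ is Lipschitz equivalent to $P$ if and only if $n\ge2$;
\item[(b)] no two of the vectors $P,Q_1,Q_2,\dots$ are equivalent.
\end{enumerate}
In particular, one Lipschitz class contains infinitely many equivalence classes of contraction vectors.
\end{thm}

\begin{proof}
We have $f(\alpha,\beta)=1/18>0$. By \eqref{eq:factor} the ratios in each vector sum to less than $1$, so each is realized by a dust-like subset of $\R$.

(a) By \eqref{eq:factor}, each of $X_P$ and $X_{Q_n}$ is the zero set of $f$ in the quadrant. For $n\ge2$ we have $\dot P-\dot Q_n=1-R$, whereas $\dot P-\dot Q_1=1-u-u^2$. Apply Theorem \ref{thm:classification}.

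(b) Let $\omega=e^{2\pi i/3}$. The roots of $1-u-u^2$ are real, so $f(\omega\varphi,0)\ne0$ and $g(\omega\varphi)=0$. Near $(\omega\varphi,0)$, the zeros of $1-P$ and of $1-Q_n$ are thus given respectively by
\[
g(u)=0\qquad\text{and}\qquad g(u)=-\frac{v^n}{1+v+\dots+v^{n-1}}.
\]
Since $g$ is an open map on $\C$, each equation has solutions with $v>0$ arbitrarily close to $(\omega\varphi,0)$. For $0<v<1$ the right-hand sides are all different. Apply Proposition \ref{prop:branch}.
\end{proof}

\begin{rmk}
The ratios of $P$ and $Q_1$ generate the same semigroup, and the two sets have the same dimension for every choice of $\alpha$ and $\beta$. So no invariant built from these data, such as those of \cite{FM}, can detect that the sets are not Lipschitz equivalent.
\end{rmk}

\section{Commensurable contraction vectors}\label{sec:rank-one}

We conclude by showing that two independent ratios are needed in Theorem \ref{thm:answer}. Here contraction vectors are polynomials in one monomial $t$. Call such a polynomial \emph{aperiodic} if its exponents have greatest common divisor $1$. If $P$ is aperiodic and $P(p)=1$ with $p>0$, then $p$ is a simple root of $1-P$, it is the only positive root, and all other roots have larger modulus. The following lemma is close to a theorem of Handelman \cite{Han92}.

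\begin{lemma}\label{lem:rounding}
Let $L\in\Z[t]$ satisfy $L(0)=1$. Suppose that $p\in(0,1)$ is a simple root of $L$ and its only positive root, and that all other roots have larger modulus. Let $r\in\Z[t]$ satisfy $r(p)>0$. For each sufficiently large $j$, the polynomial $H=(1+t)^jL/(1-t/p)$ has all coefficients positive, and there are $U_N\in\Z[t]$ of degree at most $\deg H$ with
\[
t^NU_N\equiv r\pmod L,\qquad \lim_{N\to\infty}p^NU_N=\frac{r(p)}{H(p)}\,H.
\]
\end{lemma}

\begin{proof}
The first assertion is P\'olya's theorem. Take $j$ so large that also $M=\deg H\ge\max(\deg L,\deg r)$. Iterating the map $w\mapsto(w-w(0)L)/t$ shows that $t^{-N}r$ is represented modulo $L$ by an integer polynomial $r_N$ of degree at most $M$. In $\R[t]/(L)$, the hypothesis on the roots gives $p^Nt^{-N}r\to r(p)H/H(p)$. So there are real polynomials $q_N$ of degree at most $M-\deg L$ such that $p^N(r_N-Lq_N)$ tends to $r(p)H/H(p)$ coefficientwise. Rounding the coefficients of $q_N$ to integers does not change this limit, and gives $U_N$.
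\end{proof}

\begin{prop}\label{prop:common}
If $P,Q\in\N[t]$ are aperiodic contraction vectors and $P(p)=Q(p)=1$ for some $p>0$, then some vector is derived from both.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:rounding} with $r=1$ and with $L$ the least common multiple of $1-P$ and $1-Q$. Put $H_P=(1-P)/(1-t/p)$. By P\'olya's theorem we may take $j$ so large that $K=H/H_P=\sum_lK_lt^l$ has all coefficients positive, and likewise for $Q$. For large $N$ we have $W=t^NU_N\in\N[t]$, and $T=(1-W)/(1-P)$ is an integer polynomial of degree $N+\deg K-1$.

In degrees below $N$, the coefficients of $T$ are those of $(1-P)^{-1}$, so they are nonnegative. The $n$th coefficient of $(1-P)^{-1}$ is asymptotic to $p^{-n}/H_P(p)$. Hence, for $0\le i<\deg K$, the coefficient of $t^{N+i}$ in $p^NT$ tends to the coefficient of $t^i$ in
\[
\frac{1}{H_P(p)(1-t/p)}-\frac{H}{H(p)(1-P)}=\frac{1-K/K(p)}{H_P(p)(1-t/p)}.
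\]
That coefficient equals $p^{-i}\sum_{l>i}K_lp^l/H(p)>0$. So $T\in\N[t]$ for large $N$, and $W$ is derived from $P$ by Lemma \ref{lem:tree}. The same argument applies to $Q$.
\end{proof}

\begin{thm}\label{thm:rank-one}
Suppose that the ratios of a contraction vector $P$ generate a cyclic group. Then a contraction vector $Q$ is Lipschitz equivalent to $P$ if and only if it is equivalent to $P$.
\end{thm}

\begin{proof}
Equivalent vectors are Lipschitz equivalent \cite[Proposition 1.5]{RRW13}. Conversely, let $P$ and $Q$ be Lipschitz equivalent. By \cite[Theorem 3.3]{FM}, some power of each ratio of $Q$ is a product of ratios of $P$. So we can write $P=\tilde P(t^a)$ and $Q=\tilde Q(t^b)$, with $\tilde P,\tilde Q$ aperiodic and $\gcd(a,b)=1$. Put $p=|t|^s$, where $s$ is the common dimension.

We recall why $\Z[p^a]=\Z[p^b]$, a condition found by Xi and Xiong \cite{XX}. Fix a nonempty clopen subset of $\Lambda_P^\infty$, and consider the additive group generated by the measures of its clopen subsets. It contains $p^{an}$ for all large $n$, and hence for all $n\in\Z$, because $P(p)=1$. It therefore equals $\Z[p^a]=\Z[p^{\pm a}]$. By Lemma \ref{lem:known}(b), $c\,\Z[p^a]=\Z[p^b]$. Each ring is thus stable under multiplication by the other, so they are equal. In particular $1/p\in\Z[p^a]$.

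Apply Lemma \ref{lem:rounding} to $L=1-\tilde P$, whose positive root is $p^a$. We obtain $V\in\N[t]$, containing two consecutive powers of $t$, with $V(p^a)=1/p$. Then $P^*=tV(t^a)$ is aperiodic and $P^*(p)=1$. The vector $(P^*)^a$ is derived from $P^*$, and it is an aperiodic polynomial in $t^a$. By Proposition \ref{prop:common}, applied in the variable $t^a$, it is equivalent to $P$. In the same way $Q$ is equivalent to an aperiodic $Q^*\in\N[t]$ with $Q^*(p)=1$. Finally, $P^*$ and $Q^*$ are equivalent by Proposition \ref{prop:common}.
\end{proof}

\end{document}
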